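\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\GH}{G^{\mathrm H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}

\begin{document}

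\title[Error bounds for balanced truncation]{Error bounds for balanced truncation and model reduction of delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Laplace transform of a matrix-valued function $h$ on the positive half-line, and let $\sigma_1\geq\sigma_2\geq\cdots$ be the singular values of the Hankel operator with the kernel function $h$. Balanced truncation produces a rational approximant $G_n$ of degree $n$. The classical bound for the $H^\infty$ norm of $G-G_n$ is $2\sum_{k>n}\sigma_k$, which gives nothing outside the trace class. We prove that this sum can be replaced by its first term multiplied by two logarithms, one of which depends only on the relative gap between $\sigma_n$ and $\sigma_{n+1}$. We also prove a logarithmic bound for optimal Hankel-norm approximants. It follows that both kinds of approximants converge in $H^\infty$ for every stable delay system $e^{-sT}R(s)$, at a rate which is optimal up to logarithms. This answers a question of Partington.
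\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hankel operators and transfer functions}
We write $\bbR_+=(0,\infty)$ and $L^p=L^p(\bbR_+)$. Functions may be vector- or matrix-valued; $\abs{\cdot}$ stands for the Euclidean norm of a vector and for the operator norm of a matrix. Throughout the paper, $h$ is a non-zero function on $\bbR_+$ with values in complex $d_1\times d_2$ matrices such that
\[
K:=\bigl(\norm{h}_{L^2}\,\norm{t^{1/2}h}_{L^1}\bigr)^{1/2}<\infty .
\]
Splitting the integral at a suitable point gives $\norm{h}_{L^1}\leq 2K$. Hence the Hankel operator
\[
(\Gamma f)(t)=\int_0^\infty h(t+\tau)f(\tau)\dd\tau
\]
is compact in $L^2$, and its singular values satisfy $2K\geq\sigma_1\geq\sigma_2\geq\cdots$. Neither $K$ nor the singular values change under the rescaling $h(t)\mapsto ah(at)$.

In control theory, $h$ is the impulse response of a linear system, and the Laplace transform
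\[
G(s)=\widehat h(s)=\int_0^\infty e^{-st}h(t)\dd t, \quad \Re s\geq0,
\]
is its \emph{transfer function}. Model reduction is the approximation of $G$ by rational functions in the norm $\norm{\cdot}_\infty$ of the space $H^\infty$ in the right half-plane. A rational $\widetilde G\in H^\infty$ of McMillan degree at most $n$ has a Hankel operator of rank at most $n$, and so
\begin{equation}
\norm{G-\widetilde G}_\infty\geq\sigma_{n+1}.
\label{a1}
\end{equation}
We consider the two standard approximants built from the singular vectors of $\Gamma$.

\subsection{Balanced truncation}\label{sec.a2}
We call $n\geq0$ \emph{admissible} if $\sigma_n>\sigma_{n+1}$, where $\sigma_0=\infty$. For such $n$, let $E_n$ be the span of the eigenvectors of $\Gamma\Gamma^*$ with the eigenvalues $\sigma_1^2,\dots,\sigma_n^2$, and let $P_n$ be the orthogonal projection onto $E_n$. Elements of $E_n$ are absolutely continuous, with derivatives in $L^1\cap L^2$.

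\begin{definition*}[Balanced truncation $G_n$]
For $x\in E_n$ and $\xi\in\bbC^{d_2}$ put
\[
A_nx=-P_nx',\quad B_n\xi=P_n(h\xi),\quad C_nx=x(0),
\]
and let
\[
\boxed{G_n(s)=C_n(s+A_n)^{-1}B_n.}
\]
\end{definition*}

This is the form in which Glover, Curtain and Partington \cite{GCP} extended the method of Moore \cite{Moore} to infinite-dimensional systems. A diagonal change of basis in $E_n$ makes the triple $(A_n,B_n,C_n)$ balanced and does not affect $G_n$. The eigenvalues of $A_n$ have positive real parts, and the observability and controllability Gramians of the triple are $I$ and $\Gamma\Gamma^*|_{E_n}$. In particular, the Hankel singular values of $G_m$ are $\sigma_1,\dots,\sigma_m$, and for admissible $n<m$ the function $G_n$ is also the balanced truncation of $G_m$. These facts are known \cite{PS,GCP}; we recover them in Section~\ref{sec.f}.

\subsection{Optimal Hankel-norm approximation}
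The second approximant comes from the theorem of Adamyan, Arov and Krein, which we need only for real scalar $h$. In this case $\Gamma$ is self-adjoint.

\begin{proposition}[{\cite{AAK}, \cite[Chapter 4]{Peller}}]\label{prp.a1}
Let $h$ be real and scalar, and let $\sigma_{n+1}>0$. There is a unique rational function $\GH_n\in H^\infty$ of degree at most $n$, vanishing at infinity, whose Hankel operator lies at the distance $\sigma_{n+1}$ from $\Gamma$. If $\varphi$ is a real eigenfunction of $\Gamma$ with the eigenvalue $\lambda=\pm\sigma_{n+1}$, then
\[
G(s)-\GH_n(s)-\lambda\,\widehat\varphi(s)/\widehat\varphi(-s),\quad s\in i\bbR,
\]
is the boundary value of a bounded analytic function in the left half-plane.
\end{proposition}

\subsection{The classical error bounds}
Enns \cite{Enns} and Glover \cite{Glover} proved that for rational $G$
\begin{equation}
\norm{G-G_n}_\infty\leq2\sum_{k>n}\sigma_k ,
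\label{a2}
\end{equation}
and Glover gave a bound of the same type for Hankel-norm approximants. These bounds were extended to trace class $\Gamma$ in \cite{GCP} and, in greater generality, by Guiver and Opmeer \cite{GO}. For scalar $h$ with $\Gamma\geq0$, the bound \eqref{a2} is an equality, so it cannot be improved in terms of the singular values alone. However, if $\sigma_k$ decays like a power of $k$, the upper bound \eqref{a2} exceeds the lower bound \eqref{a1} by a factor of order $n$, or is infinite.

\subsection{Delay systems and Partington's problem}
By a \emph{stable delay system} we mean a transfer function
\begin{equation}
G(s)=e^{-sT}R(s),\quad T>0,
\label{a3}
\end{equation}
where $R\not=0$ is a real scalar rational function which vanishes at infinity and has no poles in $\Re s\geq0$. The order $r\geq1$ of the zero of $R$ at infinity is called the \emph{relative degree}. Glover, Lam and Partington showed that here $\sigma_k$ is of order $k^{-r}$ \cite{GLP1}, and that suitable Pad\'e-type approximants attain the rate $n^{-r}$ \cite{GLP2}. Thus $\Gamma$ is not trace class for $r=1$; the simplest example is $e^{-s}/(s+1)$.

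In the collection of unsolved problems of control theory edited by Blondel and Megretski, Partington \cite{Partington} asked whether the balanced truncations and the optimal Hankel-norm approximants converge in $H^\infty$ for \emph{all} stable delay systems. For $r\geq2$ this follows from the trace class theory. We are not aware of an earlier answer for $r=1$.

\section{Main results}

\subsection{The error of balanced truncation}
In Theorems~\ref{thm.b1} and \ref{thm.b4} and in the corollaries, $C$ denotes an absolute constant. In particular, it does not depend on $d_1$ and $d_2$.

\begin{theorem}\label{thm.b1}
Let $n\geq0$, $0<\sigma\leq2K$ and $0<\gamma<1$ be such that
\[
\sigma_{n+1}\leq\sigma\leq(1-\gamma)\sigma_n .
\]
Then
\[
\norm{G-G_n}_\infty\leq C\sigma\,\log\frac{4K}{\gamma\sigma}\,\log\frac2\gamma .
\]
\end{theorem}

The natural choice is $\sigma=\sigma_{n+1}$, with $\gamma=1-\sigma_{n+1}/\sigma_n$ the relative gap at the cut. The first logarithm is necessary, see Section~\ref{sec.i}. We do not know whether the second one is.

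\subsection{Corollaries}
Let $N(\eps)$ be the number of singular values of $\Gamma$ greater than $\eps$. By \eqref{a1}, every rational function within the distance $\eps$ of $G$ has degree at least $N(\eps)$. Balanced truncation almost attains this accuracy, with no assumptions on the gaps.

\begin{corollary}\label{cr.b2}
Let $d=\min\{d_1,d_2\}$. For every $0<\eps\leq K$ there is an admissible $n\leq N(\eps)$ such that
\[
\norm{G-G_n}_\infty\leq C\eps\log^2(2dK/\eps).
\]
\end{corollary}
\begin{proof}
Split $h$ into the parts supported on $(0,a)$ and on $(a,\infty)$. Using the Hilbert--Schmidt norm for the first part and the operator norm for the second one, we get
\[
\sigma_k\leq(da/k)^{1/2}\norm{h}_{L^2}+a^{-1/2}\norm{t^{1/2}h}_{L^1}.
\]
Minimising over $a$ gives $\sigma_k\leq2K(d/k)^{1/4}$, so $N(\eps)\leq d(2K/\eps)^4$. The interval $[\eps,2\eps]$ contains an open interval of length at least $\eps/(N(\eps)+1)$ free of singular values. Apply Theorem~\ref{thm.b1} with $\sigma$ equal to its left endpoint, $n=N(\sigma)$ and $\gamma=1/(2N(\eps)+2)$.
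\end{proof}

For a prescribed $n$, a small gap can be traded for the number of singular values near the cut.

\begin{corollary}\label{cr.b3}
Let $n$ be admissible, $\sigma_{n+1}>0$ and $0<\eta\leq1/2$. Let $J$ be the number of indices $k>n$ with $\sigma_k>(1-\eta)\sigma_{n+1}$. Then
\begin{equation}
\norm{G-G_n}_\infty\leq C\sigma_{n+1}\Bigl(J+\log^2\frac{4KJ}{\eta\sigma_{n+1}}\Bigr).
\label{b1}
\end{equation}
In particular, if $k\sigma_k$ has a finite limit, then $\norm{G-G_n}_\infty\to0$ as $n\to\infty$ along the admissible indices.
\end{corollary}
\begin{proof}
Put $\gamma=\eta/J$. Since $\sigma_{n+J+1}\leq(1-\eta)\sigma_{n+1}$, there is an index $m$ with $n<m\leq n+J$ and $\sigma_m-\sigma_{m+1}\geq\gamma\sigma_{n+1}$. Estimate $G-G_m$ by Theorem~\ref{thm.b1} with $\sigma=(1-\gamma)\sigma_m\in[\sigma_{n+1}/4,\sigma_{n+1}]$, and estimate $G_m-G_n$ by \eqref{a2}, applied to the rational function $G_m$. This gives \eqref{b1}.

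Suppose $k\sigma_k\to c$, or equivalently $\eps N(\eps)\to c$ as $\eps\to0$. We have $J\leq N((1-\eta)\sigma_{n+1})-N(\sigma_{n+1})$, so for a fixed $\eta$ the upper limit of the right hand side of \eqref{b1} is at most $2Cc\eta$. It remains to let $\eta\to0$.
\end{proof}

\subsection{The error of Hankel-norm approximation}
Here the relevant gap separates an eigenvalue from the reflected spectrum.

\begin{theorem}\label{thm.b4}
Let $h$ be real and scalar, with $h\in L^2$ and $t^{3/2}h\in L^1$. Let $\lambda=\pm\sigma_{n+1}$ be an eigenvalue of $\Gamma$ such that
$\delta:=\dist(-\lambda,\spec\Gamma)>0$.
Then $\lambda$ is simple and
\[
\norm{G-\GH_n}_\infty\leq C\sigma_{n+1}\log(2+C_h/\delta),
\]
where $C_h$ depends only on $h$.
\end{theorem}

\subsection{Delay systems}
Both parts of Partington's question have a positive answer.

\begin{theorem}\label{thm.b5}
Let $G$ be a stable delay system \eqref{a3} of relative degree $r\geq1$. Then all sufficiently large $n$ are admissible, and as $n\to\infty$
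\[
\norm{G-G_n}_\infty=O(n^{-r}\log^2n),\qquad
\norm{G-\GH_n}_\infty=O(n^{-r}\log n).
\]
\end{theorem}

By \eqref{a1}, no approximants of degree $n$ can improve on the rate $n^{-r}$. For $r\geq2$, the classical bounds give only $O(n^{1-r})$. We do not claim that the powers of $\log n$ are optimal.

\section{Discussion and key ideas of the proof}

\subsection{Notation}
We denote $Ax=-x'$ and $\ell f=\int_0^\infty f(t)\dd t$. A matrix-valued function such as $h$ is identified with the operator $\xi\mapsto h\xi$ from a finite-dimensional space to $L^2$, and operators act on it column by column.

\subsection{The Lyapunov equation}
Suppose that the matrices $h(t)$ are Hermitian, so that $\Gamma$ is self-adjoint. Integration by parts gives the Lyapunov equation
\begin{equation}
A\Gamma x+\Gamma Ax=h\,x(0).
\label{c1}
\end{equation}
Its left hand side is symmetric in $A$ and $\Gamma$. This symmetry goes back to \cite{Ober,MPT}. It is the key idea of the paper \cite{PT} of Pushnitski and Treil, who exchanged the roles of the two operators to prove that the spectral map of positive Hankel operators is an involution. In their setting, balanced truncation amounts to applying the involution, removing the part of the spectral measure below $\sigma_n$, and applying the involution again.

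We make the same exchange, without assuming positivity. We freeze the frequency $s$, which is the spectral parameter of $A$, and let the spectral parameter of $\Gamma$ vary instead. At $s=0$, this leads to the matrix function
\[
\Phi(\kappa)=I-\kappa\,\ell(I+\kappa\Gamma)^{-1}h,\qquad \Phi'(0)=-G(0).
\]
For example, if $h$ is scalar and $\Gamma$ has finitely many non-zero eigenvalues $\lambda_k$, then $\Phi(\kappa)=\prod_k(1-\kappa\lambda_k)/(1+\kappa\lambda_k)$. The general case reduces to that of Hermitian $h$ and $s=0$ at the price of doubling the dimension.

\subsection{Truncation as factorisation}
The Lyapunov equation implies that $\Phi$ is unitary on the imaginary axis and that truncation is a factorisation
\[
\Phi=\Psi\Phi_n,\qquad \Psi'(0)=G_n(0)-G(0).
\]
The singularities of $\Phi_n$ lie in $[-1/\sigma_n,1/\sigma_n]$, and those of $\Psi$ lie on the two real rays $\abs{\kappa}\geq1/\sigma_{n+1}$. We have no useful direct estimate for either factor. But their product is polynomially bounded, because it involves only the original system. Hence the subharmonic functions $\log\abs{\Psi}$ and $\log\abs{\Phi_n^{-1}}$ are close to each other between the two singular sets, and both vanish on the imaginary axis. We glue them across the gap and apply the maximum principle. The first logarithm in Theorem~\ref{thm.b1} is the size of the mismatch, and the second one is the cost of the gluing.

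\subsection{Related constructions}
For real $\kappa$, the function $\Phi$ is related to the coefficient matrix in the description of all solutions of the Nehari--Takagi problem, see \cite{AAK,Peller}. Splitting off factors from a matrix function which is unitary on a line is the dressing method of soliton theory \cite{ZS}. Gluing subharmonic functions by taking a maximum is a standard device of potential theory. The last step in the proof of Theorem~\ref{thm.b4} is an inequality of the Brezis--Gallou\"et type \cite{BG}. The reduction of the eigenvalue problem for a delay system to a polynomial identity, used in Section~\ref{sec.h}, is in the spirit of \cite{FTZ,GLP1}.

\subsection{The structure of the paper}
In Section~\ref{sec.d} we prove the factorisation, and in Section~\ref{sec.e} the gluing estimate. They are combined in Section~\ref{sec.f} to prove Theorem~\ref{thm.b1}. Theorems~\ref{thm.b4} and \ref{thm.b5} are proved in Sections~\ref{sec.g} and \ref{sec.h}. Section~\ref{sec.i} contains an example.

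\section{The Lyapunov equation and the factorisation}\label{sec.d}
In this section the matrices $h(t)$ are Hermitian and $n$ is admissible.

\subsection{Two forms of the Lyapunov equation}
The operator $\Gamma$ is bounded in $L^1$ and from $L^1$ to $L^2$. By the Cauchy--Schwarz inequality, we also have
\begin{equation}
\norm{\Gamma f}_{L^1}\leq\int_0^\infty\abs{h(t)}\int_0^t\abs{f(\tau)}\dd\tau\,\dd t\leq\norm{t^{1/2}h}_{L^1}\norm{f}_{L^2}.
\label{d1}
\end{equation}
Therefore the resolvents of $\Gamma$ preserve $L^1\cap L^2$. Let $W$ be the Banach space of absolutely continuous vector functions $x$ with $x,x'\in L^1$. It is densely embedded in $L^2$, and $\ell Ax=x(0)$ for $x\in W$.

\begin{lemma}\label{lma.d1}
The operator $\Gamma$ maps $W$ to itself, and \eqref{c1} holds for $x\in W$. If $\Gamma x=\lambda x$ with $x\in L^2$ and $\lambda\not=0$, then $x\in W$, $Ax\in L^2$ and
\begin{equation}
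(\Gamma+\lambda)Ax=h\,x(0).
\label{d2}
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $(\Gamma x)(t)=\int_t^\infty h(\tau)x(\tau-t)\dd\tau$ gives \eqref{c1}. It follows that the norm of $\Gamma$ in $W$ is at most a constant times $\norm{h}_{L^1}$. Approximating $h$ in $L^1$ by sums of exponentials, we see that $\Gamma$ is compact in $W$, so $\Gamma-\lambda$ has index zero there. Each $L^2$ eigenvector defines a functional on $W$ annihilating the range of $\Gamma-\lambda$, and this correspondence is injective by density. Thus the eigenspace in $W$ has dimension at least that of the eigenspace in $L^2$, and the two coincide. Now \eqref{d2} follows from \eqref{c1}, and it shows that $Ax\in L^2$.
\end{proof}

For $s\in i\bbR$ and $f\in L^1$, put
\[
(V_sf)(t)=\int_0^\infty e^{-s\tau}f(t+\tau)\dd\tau,\qquad H_s=V_sh .
\]
By Minkowski's inequality, $\norm{H_s}_{L^2}\leq\norm{t^{1/2}h}_{L^1}$. We have
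\[
(V_s\Gamma f)(t)=\int_0^\infty H_s(t+\tau)f(\tau)\dd\tau,\qquad H_s'=sH_s-h .
\]
Substitute $f=-y'-sy$, where $y=V_{-s}f$, and integrate by parts. This gives the integrated form of the Lyapunov equation,
\begin{equation}
V_s\Gamma f+\Gamma V_{-s}f=H_s\widehat f(-s).
\label{d3}
\end{equation}
We abbreviate $V=V_0$ and $H=H_0$. Note that $H(0)=G(0)$ is Hermitian and that for $f\in L^2$
\begin{equation}
\ell\,\Gamma f=H^*f,\qquad(\Gamma f)(0)=h^*f .
\label{d4}
\end{equation}

\subsection{The truncated system}
Here $E_n$ is the spectral subspace of $\Gamma$ corresponding to $\{\lambda:\abs{\lambda}\geq\sigma_n\}$. We use the same letter for $\Gamma$ and for its restriction to $E_n$.

\begin{lemma}\label{lma.d2}
On $E_n$ we have
\begin{equation}
B_n=\Gamma C_n^*,\qquad A_n+A_n^*=C_n^*C_n,\qquad A_n\Gamma=\Gamma A_n^* ,
\label{d5}
\end{equation}
and $A_n$ is invertible.
\end{lemma}
\begin{proof}
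The first identity follows from \eqref{d4}, and the second one by integration by parts. Projecting \eqref{c1} onto $E_n$ gives $A_n\Gamma+\Gamma A_n=\Gamma C_n^*C_n$, whence the third one.

If $A_nx=0$, then $\abs{C_nx}^2=2\Re\jap{A_nx,x}=0$, and so $A_n\Gamma x=0$. Thus $\Ker A_n$ is invariant under $\Gamma$. If it is non-trivial, it contains an eigenvector $x$ of $\Gamma$, with an eigenvalue $\lambda$ and with $x(0)=0$. By \eqref{d2}, we have $Ax\in\Ker(\Gamma+\lambda)\subset E_n$. Therefore $Ax=A_nx=0$, which is impossible for a non-zero $x\in L^2$.
\end{proof}

\subsection{The factorisation}
Consider the \emph{residual} $\rho=h-AA_n^{-1}B_n$. Its columns lie in $L^1\cap L^2$, and
\begin{equation}
P_n\rho=0,\qquad \ell\rho=G(0)-G_n(0).
\label{d6}
\end{equation}
We define
\begin{align*}
\Phi(\kappa)&=I-\kappa\,\ell(I+\kappa\Gamma)^{-1}h,
\\
\Phi_n(\kappa)&=I-\kappa\,C_nA_n^{-1}(I+\kappa\Gamma)^{-1}B_n,
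\\
\Psi(\kappa)&=I-\kappa\,\ell(I+\kappa\Gamma)^{-1}\rho .
\end{align*}
By \eqref{d4},
\begin{align}
\Phi(\kappa)&=I-\kappa G(0)+\kappa^2H^*(I+\kappa\Gamma)^{-1}h,
\label{d7}
\\
\Psi(\kappa)&=I-\kappa\,\ell\rho+\kappa^2H^*(I+\kappa\Gamma)^{-1}\rho .
\label{d8}
\end{align}

\begin{proposition}\label{prp.d3}
If both operators $I\pm\kappa\Gamma$ are invertible, then
\[
\Phi(-\overline\kappa)^*\Phi(\kappa)=I,\qquad
\Phi_n(-\overline\kappa)^*\Phi_n(\kappa)=I,\qquad
\Phi(\kappa)=\Psi(\kappa)\Phi_n(\kappa).
\]
In particular, all three functions are unitary on the imaginary axis.
\end{proposition}
\begin{proof}
Let $f=(I+\kappa\Gamma)^{-1}h$, so that $\Phi(\kappa)=I-\kappa\ell f$.

\emph{Step 1:} Since $f\in L^1$ and $H\in L^2$, we have $V\Gamma f\in L^2$, and so $Vf=H-\kappa V\Gamma f\in L^2$. By \eqref{d3}, this relation can be written as $(I-\kappa\Gamma)Vf=H\Phi(\kappa)$. Hence
\[
Vf=\bigl(H+\kappa\Gamma(I-\kappa\Gamma)^{-1}H\bigr)\Phi(\kappa).
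\]
Both sides are continuous in $t\geq0$. Setting $t=0$ and using \eqref{d4} and \eqref{d7}, we find
\[
\kappa\ell f=\bigl(\kappa G(0)+\kappa^2h^*(I-\kappa\Gamma)^{-1}H\bigr)\Phi(\kappa)=\bigl(\Phi(-\overline\kappa)^*-I\bigr)\Phi(\kappa).
\]
This is the first identity.

\emph{Step 2:} Let $y=A_n^{-1}P_nf$, so that $\Phi_n(\kappa)=I-\kappa y(0)$. By \eqref{c1},
\begin{equation}
(I+\kappa\Gamma)(f-Ay)=h\Phi_n(\kappa)-A(I-\kappa\Gamma)y .
\label{d9}
\end{equation}
The projection $P_n$ annihilates the left hand side. Therefore
\begin{equation}
(I-\kappa\Gamma)y=A_n^{-1}B_n\Phi_n(\kappa).
\label{d10}
\end{equation}
On the other hand, by \eqref{d5} we have $B_n^*=C_n\Gamma$ and $\Gamma(A_n^*)^{-1}=A_n^{-1}\Gamma$, and so
\begin{equation}
\Phi_n(-\overline\kappa)^*=I+\kappa C_n(I-\kappa\Gamma)^{-1}A_n^{-1}B_n .
\label{d11}
\end{equation}
The last two relations give $\Phi_n(-\overline\kappa)^*\Phi_n(\kappa)=\Phi_n(\kappa)+\kappa y(0)=I$.

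\emph{Step 3:} Substituting \eqref{d10} into \eqref{d9}, we get $(I+\kappa\Gamma)(f-Ay)=\rho\,\Phi_n(\kappa)$. Thus
\[
\Psi(\kappa)\Phi_n(\kappa)=\Phi_n(\kappa)-\kappa\ell(f-Ay)=I-\kappa\ell f=\Phi(\kappa). \qedhere
\]
\end{proof}

\section{The gluing estimate}\label{sec.e}
In this section and the next one, $C$ denotes various absolute constants. Let $0<\epsilon\leq1/2$. We put $b(\theta)=(\epsilon^2+\theta^2)^{1/2}$ and
\[
U_\epsilon=\bigl\{\pm e^{x+i\theta}:\ \abs{\theta}\leq\pi/2,\ \abs{x}<\tfrac34b(\theta)\bigr\}.
\]
This is a neighbourhood of the unit circle which narrows to a width of order $\epsilon$ at the points $\pm1$.

\begin{lemma}\label{lma.e1}
Let $\Psi$ be a matrix function analytic in $\bbC\setminus\{\kappa\in\bbR:\abs{\kappa}\geq e^{\epsilon}\}$. Let $S$ be a matrix function analytic in $\bbC\setminus[-e^{-\epsilon},e^{-\epsilon}]$ and at infinity. Suppose that both are unitary on $i\bbR\setminus\{0\}$ and that for some $L\geq1$
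\[
e^{-L}\abs{S(\kappa)}\leq\abs{\Psi(\kappa)}\leq e^L\abs{S(\kappa)},\quad\kappa\in U_\epsilon .
\]
Then $\abs{\Psi'(0)}\leq CL\log(1/\epsilon)$.
\end{lemma}
\begin{proof}
The functions $u=\log\abs{\Psi}$ and $v=\log\abs{S}$ are subharmonic in their domains and vanish on the imaginary axis. We work in the right half-plane and write $\kappa=e^{x+i\theta}$.

\emph{Step 1:} Fix a smooth function $\chi_0:\bbR\to[-1,1]$ which equals $1$ on $(-\infty,-\frac12]$ and $-1$ on $[\frac12,\infty)$. Put $\chi(\kappa)=\chi_0(x/b(\theta))$. The Laplacian of $\chi$ is supported in the set $\abs{x}\leq b(\theta)/2$, where $e^{-1}\leq\abs{\kappa}\leq e$. Since $\abs{b'}\leq1$ and $\abs{b''}\leq1/b$, we have $\abs{\Delta\chi}\leq C/b(\theta)^2$. With $\dd a$ denoting the area measure, it follows that
\[
\int_{\Re z>0}\abs{\Delta\chi(z)}\dd a(z)\leq C\int_{-\pi/2}^{\pi/2}\frac{\dd\theta}{b(\theta)}\leq C\log(1/\epsilon).
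\]
Consider the Green potential
\[
g(\kappa)=\frac1{2\pi}\int_{\Re z>0}\log\left|\frac{\kappa+\overline z}{\kappa-z}\right|\abs{\Delta\chi(z)}\dd a(z).
\]
It is continuous and non-negative, and $\Delta g=-\abs{\Delta\chi}$. Hence both functions $\pm\chi-g$ are subharmonic. The logarithm in the integrand is at most $C\abs{\kappa}$ if $\abs{\kappa}\leq e^{-2}$ and $\abs{z}\geq e^{-1}$, so
\begin{equation}
g(\kappa)\leq C\abs{\kappa}\log(1/\epsilon),\quad\abs{\kappa}\leq e^{-2}.
\label{e1}
\end{equation}

\emph{Step 2:} Cover the half-plane by three open sets and define
\[
w=\begin{cases}
u+L\chi,&x<-b(\theta)/2,\\
\max\{u+L\chi,\ v-L\chi\},&\abs{x}<3b(\theta)/4,\\
v-L\chi,&x>b(\theta)/2.
\end{cases}
\]
The definitions agree on the overlaps, since there $\chi=\pm1$ and $u\leq v+L$, $v\leq u+L$. The function $\Psi$ is analytic on the first two sets, and $S$ on the last two. Thus $w-Lg$ is subharmonic in the whole right half-plane. Its upper limit at each boundary point, including $0$ and $\infty$, is at most $L$. By the maximum principle, $w-Lg\leq L$. On the first set this says that $u\leq Lg$.

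\emph{Step 3:} The same argument applies in the left half-plane. By \eqref{e1}, we obtain
\[
\abs{\Psi(\kappa)}\leq\exp(L_1\abs{\kappa}),\quad\abs{\kappa}\leq e^{-2},
\]
where $L_1=CL\log(1/\epsilon)$. Increasing $C$, we may assume that $L_1\geq e^2$. Cauchy's estimate on the circle $\abs{\kappa}=1/L_1$ gives $\abs{\Psi'(0)}\leq eL_1$.
\end{proof}

\section{Proof of the bound for balanced truncation}\label{sec.f}

\subsection{Hermitian $h$ and $s=0$}
Let $h$ be Hermitian, and let $n$, $\sigma$, $\gamma$ be as in Theorem~\ref{thm.b1}. Put
\[
\epsilon=\gamma/2,\qquad c=e^{-\epsilon}/\sigma .
\]
Since $1-\gamma\leq e^{-\gamma}$, we have
\begin{equation}
c\,\sigma_{n+1}\leq e^{-\epsilon},\qquad c\,\sigma_n\geq e^{\epsilon}.
\label{f1}
\end{equation}
We will apply Lemma~\ref{lma.e1} to the functions $\Psi(c\kappa)$ and $\Phi_n(c\kappa)^{-1}$. By \eqref{d8} and $P_n\rho=0$, the first one involves only the part of $\Gamma$ in $E_n^\perp$. By \eqref{d11}, the second one involves only the part of $\Gamma$ in $E_n$, which is invertible. So by \eqref{f1} they have the required domains of analyticity. They are unitary on the imaginary axis by Proposition~\ref{prp.d3}.

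Let $\kappa=\pm ce^{x+i\theta}\in cU_\epsilon$, and let $\lambda\not=0$ be an eigenvalue of $\Gamma$. By \eqref{f1}, we have $c\abs{\lambda}=e^y$ with $\abs{y}\geq\epsilon$. Hence
\[
\abs{x+y+i\theta}\geq b(\theta)-\abs{x}\geq\epsilon/4,
\qquad
\abs{1+\kappa\lambda}\geq\abs{1-e^{x+y+i\theta}}\geq\epsilon/C .
\]
Thus $\norm{(I+\kappa\Gamma)^{-1}}\leq C/\gamma$; also $\abs{\kappa}\leq C/\sigma$. Now \eqref{d7} yields
\[
\abs{\Phi(\kappa)}\leq1+\frac{CK}{\sigma}+\frac{CK^2}{\gamma\sigma^2}\leq e^L,
\qquad L:=C\log\frac{4K}{\gamma\sigma},
\]
where we have used that $4K/\sigma\geq2$. The set $cU_\epsilon$ is invariant under $\kappa\mapsto-\overline\kappa$, so $\Phi(\kappa)^{-1}=\Phi(-\overline\kappa)^*$ satisfies the same bound. Since $\Psi=\Phi\,\Phi_n^{-1}$ and $\Phi_n^{-1}=\Phi^{-1}\Psi$, the remaining hypothesis of Lemma~\ref{lma.e1} holds. Finally, $\Psi'(0)=G_n(0)-G(0)$ by \eqref{d6} and \eqref{d8}, and we conclude that
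\begin{equation}
\abs{G(0)-G_n(0)}\leq C\sigma\log\frac{4K}{\gamma\sigma}\,\log\frac2\gamma .
\label{f2}
\end{equation}

\subsection{The general case}
For a general $h$ and $\omega\in\bbR$, consider the Hermitian kernel function
\[
\mathbf h(t)=\begin{pmatrix}0&e^{-i\omega t}h(t)\\ e^{i\omega t}h(t)^*&0\end{pmatrix}.
\]
We use bold letters for the objects associated with it. Clearly, $\mathbf K=K$. If $M$ is the operator of multiplication by $e^{-i\omega t}$, then
\[
\boldsymbol\Gamma=\begin{pmatrix}0&M\Gamma M\\ M^*\Gamma^*M^*&0\end{pmatrix},\qquad
\boldsymbol\Gamma^2=\begin{pmatrix}M\Gamma\Gamma^*M^*&0\\0&M^*\Gamma^*\Gamma M\end{pmatrix}.
\]
So the singular values of $\boldsymbol\Gamma$ are $\sigma_1,\sigma_1,\sigma_2,\sigma_2,\dots$. For admissible $n$, the space $\mathbf E_{2n}$ splits into two components, the first of which is $ME_n$. The operator $\mathbf A_{2n}$ is block diagonal, with the first block $M(i\omega+A_n)M^*$.

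This justifies the statements of Section~\ref{sec.a2}. The regularity of the elements of $E_n$ follows from Lemma~\ref{lma.d1}. By Lemma~\ref{lma.d2}, $i\omega+A_n$ is invertible for all real $\omega$. Taking the first blocks in \eqref{d5} for $\omega=0$, we get
\[
A_n+A_n^*=C_n^*C_n,\qquad A_n\Gamma\Gamma^*+\Gamma\Gamma^*A_n^*=B_nB_n^*\quad\text{ on $E_n$.}
\]
Hence the eigenvalues of $A_n$ have positive real parts, and the Gramians are as stated.

\begin{proof}[Concluding the proof of Theorem~\ref{thm.b1}]
The upper right block of $\mathbf G(0)-\mathbf G_{2n}(0)$ is
\[
G(i\omega)-C_n(i\omega+A_n)^{-1}B_n=G(i\omega)-G_n(i\omega).
\]
Apply \eqref{f2} to $\mathbf h$, with $2n$ in place of $n$ and the same $\sigma$ and $\gamma$. The resulting bound does not depend on $\omega$. Since $G-G_n\in H^\infty$, the theorem follows.
\end{proof}

\section{Proof of the bound for Hankel-norm approximation}\label{sec.g}
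Here we prove Theorem~\ref{thm.b4}. We denote by $C_h$ various constants depending only on $h$. Note that $\delta\leq\abs{\lambda}\leq\sigma_1$, because $0\in\spec\Gamma$.

Let $\varphi$ be a real eigenfunction corresponding to $\lambda$. By \eqref{d2},
\begin{equation}
-\varphi'=\varphi(0)f,\qquad f:=(\Gamma+\lambda)^{-1}h .
\label{g1}
\end{equation}
So $\varphi(0)\not=0$ for every such $\varphi$, and $\lambda$ is simple. Arguing as in \eqref{d1}, we see that $t\varphi\in L^1$. Hence $\widehat\varphi$ is continuously differentiable on the imaginary axis. We will study the unimodular function
\[
\Theta(\omega)=\widehat\varphi(i\omega)/\widehat\varphi(-i\omega).
\]

\subsection{A Lipschitz bound}
\begin{lemma}\label{lma.g1}
The function $\widehat\varphi$ has no zeros on $i\bbR$, and $\abs{\Theta'}\leq C_h\delta^{-2}$.
\end{lemma}
\begin{proof}
Let $s=i\omega$ and $y=V_s\varphi+V_{-s}\varphi\in L^1\cap L^\infty$. Apply \eqref{d3} to $\varphi$ with $s$ and with $-s$, and add the results:
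\[
(\Gamma+\lambda)y=H_s\widehat\varphi(-s)+H_{-s}\widehat\varphi(s).
\]
The norms of $H_{\pm s}$ in $L^1$ and in $L^2$ are at most $C_h$, and $\abs{\widehat\varphi(-s)}=\abs{\widehat\varphi(s)}$. Therefore $\norm{y}_{L^2}\leq C_h\delta^{-1}\abs{\widehat\varphi(s)}$. Using the equation again together with \eqref{d1}, we get
\begin{equation}
\norm{y}_{L^1}\leq M\abs{\widehat\varphi(s)},\qquad M:=C_h\delta^{-2}.
\label{g2}
\end{equation}
On the other hand,
\begin{equation}
\widehat y(z)=\frac{\widehat\varphi(s)-\widehat\varphi(z)}{z-s}+\frac{\widehat\varphi(-s)-\widehat\varphi(z)}{z+s}.
\label{g3}
\end{equation}
If $\widehat\varphi(s)=0$, then $y=0$ by \eqref{g2}, while $\widehat y(z)=-2z\widehat\varphi(z)/(z^2-s^2)$ by \eqref{g3}. This is a contradiction.

Thus $\Theta=e^{i\alpha}$, where $\alpha$ is an odd real $C^1$ function with $\alpha'(\omega)=2\operatorname{Im}\frac{\dd}{\dd\omega}\log\widehat\varphi(i\omega)$. Let $\omega>0$. Letting $z\to s$ in \eqref{g3}, dividing by $\widehat\varphi(s)$ and using \eqref{g2}, we find
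\[
\left|\frac{\dd}{\dd\omega}\log\widehat\varphi(i\omega)-\frac{e^{-i\alpha}-1}{2\omega}\right|\leq M,
\quad\text{ whence }\quad
\left|\alpha'+\frac{\sin\alpha}{\omega}\right|\leq2M .
\]
As long as $\abs{\alpha}\leq\pi$, the signs of $\alpha$ and $\sin\alpha$ agree, so the derivative of $\abs{\alpha}$ is at most $2M$. Therefore $\abs{\alpha(\omega)}\leq2M\omega$ for $\omega\leq\pi/(2M)$. It follows that $\abs{\sin\alpha}/\omega\leq2M$ for all $\omega>0$, and so $\abs{\alpha'}\leq4M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.b4}}
Put $\psi=\Theta+1$. By \eqref{g1}, we have $s\widehat\varphi(s)=\varphi(0)(1-\widehat f(s))$, and so
\[
\psi(\omega)=\frac{\widehat f(i\omega)-\widehat f(-i\omega)}{1-\widehat f(-i\omega)}.
\]
Since $f$ is real and $\abs{\psi}\leq2$, this gives $\abs{\psi(\omega)}\leq4\abs{\widehat f(i\omega)}$. Hence $\norm{\psi}_{L^2(\bbR)}\leq C_h/\delta$.

By Proposition~\ref{prp.a1}, the function $G-\GH_n-\lambda\psi$ is the boundary value of a bounded analytic function in the left half-plane. It is also square integrable. Thus $G-\GH_n$ is the orthogonal projection of $\lambda\psi$ onto the Hardy space of the right half-plane, and
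\[
\abs{G(i\omega)-\GH_n(i\omega)}\leq\sigma_{n+1}\left(1+\frac1{2\pi}\left|\,\mathrm{p.v.}\int_\bbR\frac{\psi(\omega+\xi)}{\xi}\dd\xi\right|\right).
\]
Split the integral at $\abs{\xi}=1/M$ and at $\abs{\xi}=X:=\max\{1/M,\norm{\psi}_{L^2(\bbR)}^2\}$. The inner part is at most $8$ in modulus by Lemma~\ref{lma.g1}, the middle part is at most $4\log(MX)$, and the outer part is at most $\sqrt2$ by the Cauchy--Schwarz inequality. Since $MX\leq1+C_h\delta^{-4}$, the proof is complete. \qed

\section{Delay systems}\label{sec.h}
Let $G$ be as in \eqref{a3}. Write $R=p/q$ with coprime real polynomials, where $q$ is monic of degree $m$, and $p$ has degree $m-r$ and the leading coefficient $c_0$. Let $g$ be the inverse Laplace transform of $R$. It is an exponential polynomial annihilated by $q(\dd/\dd t)$, and we regard it as a function on $\bbR$. Then $h(t)=g(t-T)$ for $t>T$ and $h(t)=0$ for $t<T$. In particular, $h$ satisfies the integrability assumptions of Theorems~\ref{thm.b1} and \ref{thm.b4}.

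\subsection{The singular values}
The leading term in the next lemma is due to \cite{GLP1}. We need the remainder estimate, so we include a proof.

\begin{lemma}\label{lma.h1}
As $k\to\infty$, we have $\sigma_k=\abs{c_0}(T/\pi k)^r(1+O(1/k))$.
\end{lemma}
\begin{proof}
The Hankel operator with the kernel function $g(t-T)$, $t>0$, has rank at most $m$. Its difference with $\Gamma$ acts in $L^2(0,T)$. After composition with the reflection $t\mapsto T-t$, this difference becomes the operator
\[
(\mathcal Vf)(t)=\int_0^tg(\tau-t)f(\tau)\dd\tau .
\]
For $f(\tau)=e^{-i\omega\tau}$ with real $\omega$,
\[
(\mathcal Vf)(t)=-R(i\omega)e^{-i\omega t}+\int_0^\infty g(\tau-t)e^{-i\omega\tau}\dd\tau .
\]
The last term belongs to an $m$-dimensional space of functions of $t$ which does not depend on $\omega$. Take $\omega=2\pi j/T$, $j\in\bbZ$. We see that $\Gamma$ differs by an operator of rank at most $2m$ from an operator whose non-zero singular values are the non-zero numbers $\abs{R(2\pi ij/T)}$. Such a perturbation shifts the indices of singular values by at most $2m$. It remains to use $\abs{R(i\omega)}=\abs{c_0}\abs{\omega}^{-r}(1+O(1/\abs{\omega}))$.
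\end{proof}

\subsection{Eigenvalues of opposite signs}
For large $\nu>0$, the function $\abs{R(i\nu)}$ is decreasing, with a derivative of exact order $\nu^{-r-1}$. For small real $\lambda\not=0$, let $\nu(\lambda)$ be the large positive solution of $\abs{R(i\nu)}=\abs{\lambda}$.

\begin{lemma}\label{lma.h2}
As $\lambda\to0$ along the non-zero eigenvalues of $\Gamma$, the expression $(\sign\lambda)e^{-iT\nu(\lambda)}$ has a limit. Consequently, $\dist(-\lambda,\spec\Gamma)\geq c\lambda^2$ for some $c>0$ and all sufficiently small eigenvalues $\lambda$.
\end{lemma}
\begin{proof}
\emph{Step 1:} Let $\Gamma\varphi=\lambda\varphi$ with $\varphi\not=0$ real. This equation shows that $q(\dd/\dd t)\varphi=0$ on $(T,\infty)$, and so $F=q\widehat\varphi$ is entire. Extend $h$ by zero to the negative half-line and put
\[
w(t)=\int_0^\infty h(t+\tau)\varphi(\tau)\dd\tau,\quad t\in\bbR .
\]
On the imaginary axis, the two-sided Laplace transform of $w$ is $G(s)\widehat\varphi(-s)$. For $t>0$ we have $w(t)=\lambda\varphi(t)$, while $w(-t)=\int_0^\infty g(\tau)\varphi(\tau+T+t)\dd\tau$ is annihilated by $q(\dd/\dd t)$. Therefore
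\[
G(s)\widehat\varphi(-s)-\lambda\widehat\varphi(s)=Y(s)/q(-s)
\]
with a polynomial $Y$ of degree less than $m$. Equivalently,
\[
p(s)e^{-sT}F(-s)-\lambda q(-s)F(s)=q(s)Y(s).
\]
Writing the same identity at $-s$ and eliminating $F(-s)$, we obtain
\begin{equation}
D(s)F(s)=p(s)q(-s)Y(-s)e^{-sT}+\lambda q(s)^2Y(s),
\label{h1}
\end{equation}
where $D(s)=p(s)p(-s)-\lambda^2q(s)q(-s)$. In particular, $Y\not=0$. At every zero $s$ of $D$ of large modulus,
\begin{equation}
e^{-sT}Y(-s)=-\frac{\lambda}{R(s)}\,\frac{q(s)}{q(-s)}\,Y(s).
\label{h2}
\end{equation}

\emph{Step 2:} Take any sequence of eigenvalues $\lambda\to0$. Normalise $\varphi$ so that the largest modulus of the coefficients of $Y$ is $1$. Along a subsequence, $Y\to Y_0\not=0$. By \eqref{h1},
\[
F(s)\to e^{-sT}q(-s)Y_0(-s)/p(-s)
\]
locally uniformly away from the zeros of $p(s)p(-s)$. By the maximum principle, the limit is entire. Since $p$ and $q$ are coprime, $p$ divides $Y_0$. By Hurwitz's theorem, $Y$ eventually has at least $m-r$ zeros in a fixed disc.

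\emph{Step 3:} Write $\nu=\nu(\lambda)$. Along a further subsequence, suitable constant multiples of the polynomials $Y(\nu z)$ converge to a polynomial $Z(z)\not=0$ of degree less than $m$. By Step 2, $Z$ has a zero of order at least $m-r$ at the origin.

We have $R(\nu z)R(-\nu z)/\lambda^2\to(-z^2)^{-r}$ locally uniformly in $z\not=0$. The equation $(-z^2)^r=1$ has $r-1$ distinct roots $\zeta_1,\dots,\zeta_{r-1}$ in the open right half-plane. Hence $D$ has zeros $s_j=\nu(\zeta_j+o(1))$. At these points, the modulus of the coefficient of $Y(s)$ in \eqref{h2} tends to $1$, while $e^{-s_jT}\to0$. It follows that $Z(\zeta_j)=0$. This accounts for $m-1$ zeros, and so
\[
Z(z)=\mathrm{const}\cdot z^{m-r}\prod_{j=1}^{r-1}(z-\zeta_j).
\]
Finally, $D(i\nu)=0$ by the definition of $\nu$. Using \eqref{h2} at $s=i\nu$, we get
\[
(\sign\lambda)e^{-iT\nu}\to-(\sign c_0)\,i^r(-1)^m\,Z(i)/Z(-i).
\]
The right hand side does not depend on the subsequence. This proves the first statement.

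\emph{Step 4:} Let $\lambda$ be a small eigenvalue, and let $\lambda'\in\spec\Gamma$ satisfy $\abs{\lambda+\lambda'}\leq\abs{\lambda}/2$. Then $\lambda'$ is a small eigenvalue of the opposite sign, and $\nu(\lambda')$ is comparable to $\nu(\lambda)$. By the first statement, $\abs{\nu(\lambda)-\nu(\lambda')}\geq\pi/(2T)$. Hence
\[
\abs{\lambda+\lambda'}=\bigl|\abs{\lambda}-\abs{\lambda'}\bigr|\geq c'\nu(\lambda)^{-r-1}\geq c\lambda^2,
\]
because $\abs{\lambda}$ is of order $\nu(\lambda)^{-r}$ and $r+1\leq2r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.b5}}
For large $n$, Lemma~\ref{lma.h2} allows us to apply Theorem~\ref{thm.b4} with $\delta\geq c\sigma_{n+1}^2$. It shows that $\sigma_{n+1}$ is a simple singular value, so all large $n$ are admissible. Together with Lemma~\ref{lma.h1}, it also gives $\norm{G-\GH_n}_\infty=O(n^{-r}\log n)$.

For the balanced truncations, we use Corollary~\ref{cr.b3} with $\eta=1/n$. By Lemma~\ref{lma.h1}, we have $\sigma_k/\sigma_{n+1}\leq(n/k)^r(1+O(1/n))$ uniformly in $k>n$. Hence $J$ is bounded independently of $n$, and \eqref{b1} gives $\norm{G-G_n}_\infty=O(n^{-r}\log^2n)$. \qed

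\section{Example}\label{sec.i}
We show that the first logarithm in Theorem~\ref{thm.b1} cannot be replaced by a more slowly growing function of $K/\sigma$. For $\Lambda\geq2$, let
\[
h(t)=20e^{-t}+\int_1^\Lambda e^{-tx}\dd x .
\]
The first term gives a rank one operator with the eigenvalue $10$. The second one gives a positive semi-definite operator dominated by the Carleman operator, whose kernel function is $1/t$ and whose norm is $\pi$. Thus $10\leq\sigma_1\leq10+\pi$ and $\sigma_2\leq\pi$, and Theorem~\ref{thm.b1} applies with $n=1$, $\sigma=\pi$, $\gamma=1/2$. Furthermore, $\norm{h}_{L^2}^2=O(\Lambda)$ and $\norm{t^{1/2}h}_{L^1}=O(1)$, so the theorem gives the bound $O(\log\Lambda)$.

On the other hand, $G(0)=20+\log\Lambda$, and $G_1(0)=2\sigma_1$ by \eqref{d5}. Therefore
\[
\norm{G-G_1}_\infty\geq\log\Lambda-2\pi .
\]

\end{document}
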